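\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[width=16.4cm, height=24.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{A short proof of the sharp blow-up profile for the semilinear\\
heat equation with regularly varying nonlinearity}
\end{center}

\begin{abstract}
Let $u$ be a positive, radially decreasing blow-up solution of
$$u_t-\Delta u=f(u),\qquad f(u)=u^pL(u),$$
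with $p>1$ Sobolev subcritical and $L$ slowly varying. Under logarithmic decay conditions
on the derivatives of $L$, Chabi and Souplet proved that
$$
u(x,t)=(1+o(1))\,G^{-1}\bigg(T-t+\frac{p-1}{8p}\frac{|x|^2}{|\log |x||}\bigg)
\ \hbox{ as $(x,t)\to (0,T)$,}\qquad G(X)=\int_X^\infty\frac{ds}{f(s)}.
$$
We give a short proof of this theorem, in which the center manifold analysis is replaced by
one explicit supersolution of the linear equation satisfied by $-u_r/r$.
Apart from standard parabolic theory, we use only two classical Liouville theorems for the
pure power equation. The argument requires no decay rate on the derivatives of $L$.

\vskip 6pt
\noindent{\bf Key words:} Semilinear heat equation, blow-up profile, maximum principle,
regular variation.

\vskip 3pt
\noindent{\bf AMS subject classifications:} 35K58, 35B44, 35B50
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
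\begin{equation}\label{pb}
\begin{cases}
u_t-\Delta u=f(u),&x\in \Omega,\ t>0,\\
u=0,&x\in \partial\Omega,\ t>0,\\
u(x,0)=u_0(x),&x \in \Omega,
\end{cases}
\end{equation}
where $\Omega$ is $\R^n$ or a ball $B_R\subset\R^n$, $n\ge1$, $f\in C^1([0,\infty))$,
$f(0)\ge0$ and $0\le u_0\in L^\infty(\Omega)$.
We write $u$ for the maximal classical solution and $T$ for its existence time.
If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$.

Let $p_S=(n+2)/(n-2)$ if $n\ge3$ and $p_S=\infty$ otherwise.
For $f(s)=s^p$ with $1<p<p_S$, the shape of the singularity was determined in
\cite{FK,HV92,HV93,V92,MZ}. Souplet \cite{S19} later found a more direct route for radially
decreasing solutions. Chabi and Souplet \cite{CS} extended his result to nonlinearities
without scale invariance, and showed that the profile then depends on $f$ only through $p$ and
the solution of the ODE $\psi'=f(\psi)$.

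In all these works the lower bound on the profile comes from linearizing the equation in
similarity variables and following a neutral Hermite mode. This analysis is the longest part
of \cite{CS}. Our purpose is to show that, for radially decreasing solutions, a pointwise
comparison argument can take its place.

\section{Main results}

\subsection{Statements of main results}

Our assumptions on the nonlinearity are
\begin{equation}\label{H0}
f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad \hbox{$f>0$ and $f\in C^2$ near $\infty$,}
\end{equation}
\begin{equation}\label{H1}
\lim_{s\to\infty}\frac{sL'(s)}{L(s)}=\lim_{s\to\infty}\frac{s^2L''(s)}{L(s)}=0,
\qquad\hbox{where } L(s)=s^{-p}f(s),\quad p>1.
\end{equation}
In place of \eqref{H1}, it is assumed in \cite{CS} that $\omega:=sL'/L$ satisfies
\begin{equation}\label{HCS}
\omega(s)=o\big((\log s)^{-\alpha}\big)\ \hbox{ for some }\alpha>\tfrac12,
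\qquad \omega'(s)=o\big((s\log s)^{-1}\big),\qquad s\to\infty.
\end{equation}
This implies \eqref{H1}, because $s^2L''/L=s\omega'-\omega+\omega^2$.
For $X$ large and $t$ close to $T$ we set
$$G(X)=\int_X^\infty\frac{ds}{f(s)},\qquad \psi(t)=G^{-1}(T-t),\qquad
\beta=\frac1{p-1},\qquad q=\frac p{p-1}.$$
Thus $\psi'=f(\psi)$. The following statement contains \cite[Theorem~2.1]{CS}.

\begin{thm}\label{main}
Assume \eqref{H0}--\eqref{H1} with $1<p<p_S$, and let $\Omega=\R^n$ or $\Omega=B_R$.
Suppose that $0\le u_0\in L^\infty(\Omega)$ is a nonincreasing function of $|x|$,
nonconstant if $\Omega=\R^n$, and that $T<\infty$. Then
\begin{equation}\label{profile}
u(x,t)=(1+o(1))\,G^{-1}\bigg(T-t+\frac{p-1}{8p}\frac{|x|^2}{|\log|x||}\bigg)
\quad\hbox{as }(x,t)\to(0,T).
\end{equation}
\end{thm}

The main new ingredient is an upper bound for the gradient, with the sharp constant in its
leading term. Here and below, $r=|x|$.

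\begin{thm}\label{grad}
In the setting of Theorem~\ref{main}, there is $\delta>0$ with the following property.
For each $\eps>0$ and all $t$ sufficiently close to $T$,
\begin{equation}\label{gradest}
-\frac{u_r}{r}\le\frac{1+\eps}{2q}\,\frac{f(u)}{|\log(T-t)|}
+\frac{r^4}{(T-t)^2}\,\frac{f(\psi(t))}{|\log(T-t)|^2},\qquad 0<r\le\delta.
\end{equation}
\end{thm}

We also recover the expansion of \cite[Theorem~2.2]{CS}. It is a step toward
\eqref{profile} in that paper, and only a by-product here.

\begin{coro}\label{rate}
In the setting of Theorem~\ref{main}, extend $u$ by $0$ outside $\Omega$. Then, as $t\to T$,
$$|\log(T-t)|\bigg(1-\frac{u(y\sqrt{T-t},t)}{\psi(t)}\bigg)\longrightarrow\frac{|y|^2-2n}{4p},$$
locally uniformly in $y$ and in $H^1(\R^n,e^{-|y|^2/4}dy)$.
\end{coro}

\subsection{Discussion and examples}

\begin{remark}
{\bf Comparison with earlier proofs.}
The proof in \cite{CS} starts from the type~I estimate of \cite{S23} and from the convergence to
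the ODE solution, obtained in \cite{C1} by means of a perturbed weighted energy.
It then requires single-point blow-up, a second order expansion of $G$, the exclusion of
exponential decay in similarity variables, and estimates of the unstable, neutral and stable
modes in Gaussian Sobolev spaces.

We use none of these as an input. The two results that we quote (Theorem~\ref{liouville})
concern the pure power equation and carry no information on the logarithmic term in
\eqref{profile}. They serve only to prove that $u\sim\psi$ for $|x|=O(\sqrt{T-t})$.
To our knowledge, a proof of \eqref{profile} without spectral analysis is new even for
$f(s)=s^p$.
\end{remark}

\begin{example}
Condition \eqref{H1} holds if, for large $s$, we have $L(s)=\exp(\log^\nu s)$ or
$L(s)=2+\sin(\log^\nu s)$ with $0<\nu<1$. For these functions \eqref{HCS} requires $\nu<1/2$.
\end{example}

\begin{remark}
{\bf Related results.}
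Chabi has extended \eqref{profile} to exponential \cite{C2} and faster growing \cite{C3}
nonlinearities, which we do not treat. The paper \cite{C3} also gives another proof of the theorem
of \cite{CS}, in which a change of unknown removes the need for the expansion of $G$.
That proof assumes $f'G=q+o(|\log G|^{-\alpha})$ with $\alpha>1/2$, and it keeps the energy
argument and the center manifold analysis. Under a similar rate condition, convergence to
the ODE solution for nonradial type~I solutions is proved in \cite{FII}.
Particular solutions with a prescribed profile were constructed in \cite{DNZ} for
logarithmic~$L$.
\end{remark}

\subsection{Ideas of proofs}

The function $\zeta=-u_r/r$ solves a linear heat equation with potential $f'(u)$ in dimension
$n+2$. Near the origin, the ansatz $\zeta=b(t)f(u)$ leads to the equation $(T-t)b'=-2qb^2$,
whose solutions behave like $1/(2q|\log(T-t)|)$. This explains both the logarithm and the
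constant in \eqref{profile}. We justify the ansatz by placing $\zeta$ between two barriers.

The lower barrier gives the upper estimate of $u$ and is essentially known. The method is
that of Friedman and McLeod \cite{FM}, with the logarithmic refinement of \cite{GP,S19},
and the function $F$ in \eqref{defF} is taken from \cite{CS}. We multiply it by a solution of the
heat equation that vanishes on the lateral boundary. As a result, single-point blow-up need not be
proved first.

The upper barrier is the new point. The function $bf(u)$ fails to be a supersolution because
of a term $-bf''(u)u_r^2$, so we add a small multiple of $b^2|y|^4f(\psi)$, where
$y=x/\sqrt{T-t}$. This correction rules out contact with $\zeta$ unless $b|y|^4$ is bounded.
In the remaining region, the barrier itself shows that the bad term is negligible.

To get the lower estimate of $u$, we integrate \eqref{gradest} in $r$ at one time and carry the
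result forward, following the strategy of \cite{HV93,S19,CS}. We do this for the unknown $G(u)$,
which is also used, for instance, in \cite{FI,FII,C3}. Since $G(u)-(T-t)$ is a subsolution of the
heat equation, comparison with a polynomial is enough.

Section~\ref{secprel} contains the preliminary estimates. The two halves of
Theorem~\ref{main} are proved in Sections~\ref{secup} and~\ref{seclow}, and Theorem~\ref{grad}
in Section~\ref{secgrad}. The Appendix contains the quoted Liouville theorems and the proof of
a calculus lemma.

\section{Preliminary estimates}\label{secprel}

From now on the assumptions of Theorem~\ref{main} are in force. We write
$$\tau=T-t,\qquad \ell=|\log\tau|,\qquad y=x/\sqrt\tau,\qquad m(t)=u(0,t).$$
The relation $A\sim B$ means $A/B\to1$, and $c,C$ are positive constants which may change from
line to line. It is a standard consequence of the strong maximum principle that $u=u(r,t)$ is
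radial, with $u_r<0$ for $r,t>0$ (see, e.g., \cite[Section~52]{QS}).
In particular $m(t)=\|u(t)\|_\infty\to\infty$.

\subsection{Behavior at leading order}

The following elementary lemma is proved in the Appendix.

\begin{lem}\label{calc}
(i) There is $M>0$ such that, on $[M,\infty)$, $f$ is $C^2$ and
$$f\ge1,\qquad f'>0,\qquad c\,{f'}^2/f\le f''\le Cf'/s.$$

(ii) As $s\to\infty$, we have $f(s)G(s)\sim\beta s$, \ $f'(s)G(s)\to q$ \ and \
$\log f(s)\sim q|\log G(s)|$.

\smallskip
(iii) The functions $f,f',G$ (as $s\to\infty$) and $G^{-1}$ (as $s\to0^+$) satisfy
$g(ks)/g(s)\to k^a$, locally uniformly in $k>0$, with $a=p,\ p-1,\ 1-p$ and $-\beta$
respectively. In particular, they preserve the relation $\sim$.

\smallskip
(iv) Let $f_\lambda(s)=\lambda^{-1}G(\lambda)f(\lambda s)$. On each interval $[0,K]$, as
$\lambda\to\infty$, the functions $f_\lambda$ are uniformly Lipschitz and converge uniformly to
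$\beta s^p$.
\end{lem}

Since $G(\psi)=\tau$, part (ii) gives
\begin{equation}\label{psi}
\tau f(\psi)\sim\beta\psi,\qquad \tau f'(\psi)\to q\qquad\hbox{as }t\to T.
\end{equation}

Under \eqref{HCS}, the next proposition is essentially known \cite{S23,C1}.
Radial monotonicity allows a short proof under \eqref{H1}.

\begin{prop}\label{ode}
As $t\to T$,
\begin{equation}\label{conv}
w(y,t):=u(y\sqrt\tau,t)/\psi(t)\longrightarrow1\quad\hbox{in }C^2_{loc}(\R^n).
\end{equation}
Moreover, there is $\delta>0$ such that, in $Q:=\overline B_\delta\times[T-\delta^2,T)$,
\begin{equation}\label{deriv}
|D^2u|\le C_0f(\psi),\qquad u_r^2\le Cuf(\psi),
\end{equation}
\begin{equation}\label{rough}
u>M,\qquad G(m)\le\tau,\qquad G(u)\le C(\tau+r^2).
\end{equation}
\end{prop}

\begin{proof}
Given a large height $\lambda$ and a center $(x_0,t_0)$, the rescaled function
$$U(z,\theta)=\lambda^{-1}u\big(x_0+\sqrt{G(\lambda)}\,z,\ t_0+G(\lambda)\theta\big)$$
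solves $U_\theta-\Delta U=f_\lambda(U)$. By Lemma~\ref{calc}(iv) and interior parabolic
estimates, a local bound on $U$ gives a local $C^{2+\gamma,1+\gamma/2}$ bound, $0<\gamma<1$,
independent of $\lambda$. Hence a locally bounded sequence of such functions, with
$\lambda_j\to\infty$, has a subsequence converging in $C^{2,1}_{loc}$ to a solution of
\begin{equation}\label{power}
U_\theta-\Delta U=\beta U^p.
\end{equation}

{\bf Step 1.} {\it Blow-up rate.}
Fix $t_*<T$ such that $\psi$ is defined and $m>M$ on $[t_*,T)$. Since $\Delta u(0,t)\le0$, we have
$m'\le f(m)$. Integration over $(t,T)$ gives $G(m)\le\tau$.

We show that $\tau/G(m)$ is bounded by a point selection argument, as in \cite{PQS,S23}.
Suppose it is not. Let $T_j\uparrow T$, let $\Lambda_j$ be the maximum of $(T_j-t)/G(m(t))$ on
$[t_*,T_j]$, attained at $t_j$, and set $\lambda_j=m(t_j)$. Then $\Lambda_j\to\infty$, so that
$\lambda_j\to\infty$ and $t_j\to T$. For $t_*\le t\le t_j+\frac12\Lambda_jG(\lambda_j)$ we have
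$$G(m(t))\ge (T_j-t)/\Lambda_j\ge\tfrac12G(\lambda_j),\quad\hbox{hence}\quad m(t)\le C\lambda_j.$$
The rescalings with height $\lambda_j$ and center $(0,t_j)$ therefore subconverge to a bounded
radial solution $U\ge0$ of \eqref{power} on $\R^n\times\R$, with $U(0,0)=1$. This contradicts
Theorem~\ref{liouville}(i). Thus $c\tau\le G(m)\le\tau$, and so
\begin{equation}\label{typeI}
\psi\le m\le C\psi .
\end{equation}

{\bf Step 2.} {\it Proof of \eqref{conv} and \eqref{deriv}.}
Take any sequence $t_j\to T$, and rescale with height $\psi(t_j)$ and center $(0,T)$.
By \eqref{typeI} and Lemma~\ref{calc}(iii), a subsequence converges to a solution of
\eqref{power} on $\R^n\times(-\infty,0)$ such that $0\le U\le C|\theta|^{-\beta}$ and
$U(0,\theta)\ge|\theta|^{-\beta}$. Theorem~\ref{liouville}(ii) gives $U=|\theta|^{-\beta}$.
Taking $\theta=-1$, we obtain \eqref{conv}.

Let $\delta$ be small, with $B_{3\delta}\subset\Omega$. For $|x|\le2\delta$ and $t$ close to $T$,
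the rescaling with height $\psi(t)$ and center $(x,T)$ is bounded on $B_1\times[-2,-1]$, uniformly
in $(x,t)$. Hence $|D^2u(x,t)|\le C\psi/\tau\le C_0f(\psi)$.
For $r\le\delta$, we now use the usual proof of Glaeser's inequality.
With $h=\sqrt{u(r,t)/f(\psi)}\le C\sqrt\tau$, Taylor's formula gives
$$0\le u(r+h,t)\le u+hu_r+C_0f(\psi)h^2=(1+C_0)u-h|u_r|,$$
which is the second part of \eqref{deriv}.

\smallskip
{\bf Step 3.} {\it Proof of \eqref{rough}.}
Since $f(0)\ge0$ and $f'$ is bounded below, $u_t-\Delta u\ge-Ku$ for some $K>0$.
Let $(\nu_1,\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta$ in $B_2$, with
$\max\varphi_1=1$. Given $(x,t)$ close to $(0,T)$, set $\sigma=\tau+r^2$ and $t_0=T-\sigma$.
By \eqref{conv}, $u(\cdot,t_0)\ge\frac12G^{-1}(\sigma)$ in $B_{2\sqrt\sigma}$.
Comparison in this ball yields
$$u(x,t)\ge\tfrac12G^{-1}(\sigma)\,e^{-(K+\nu_1/\sigma)(t-t_0)}\varphi_1(x/\sqrt\sigma)
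\ge c\,G^{-1}(\sigma),$$
because $0\le t-t_0\le\sigma$ and $r\le\sqrt\sigma$. We conclude by Lemma~\ref{calc}(iii),
after decreasing $\delta$.
\end{proof}

\subsection{The equation for $-u_r/r$}\label{seclin}

Set $\zeta=-u_r/r$, extended continuously by $\zeta(0,t)=-u_{rr}(0,t)$.
Differentiating \eqref{pb} in $r$, we find
$$\cP\zeta=0,\qquad\hbox{where }\ \cP=\partial_t-\partial_r^2-\frac{n+1}{r}\partial_r-f'(u).$$
Whenever $\cP$ is used, we regard functions of $r$ as radial functions on $\R^{n+2}$, so that
$\cP=\partial_t-\Delta_{\R^{n+2}}-f'(u)$. Since $n+2\ge3$, the axis $r=0$ is removable for
bounded solutions. Also $f'(u)$ is locally Lipschitz in $\{u>M\}$.
Hence $\zeta$ is a classical solution in that set, axis included.
By the strong maximum principle and \eqref{deriv},
\begin{equation}\label{zeta}
0<\zeta\le C_0f(\psi)\quad\hbox{in }Q.
\end{equation}
Since $u_t-\Delta_{\R^{n+2}}u=f(u)+2\zeta$, every $C^2$ function $F$ satisfies
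\begin{equation}\label{PF}
\cP\big(F(u)\big)=F'f-f'F+2F'\zeta-F''u_r^2.
\end{equation}

We shall use the maximum principle in the following form. Suppose that a $C^{2,1}$ function $Z$ on
$\{r\le\delta,\ t_0\le t<T\}$ is positive for $t=t_0$ and for $r=\delta$, but not everywhere.
Then there is a \emph{contact point} $(r,t)$, that is, a point with $r<\delta$, $t>t_0$ and
\begin{equation}\label{contact}
Z(\cdot,t)\ge0,\qquad Z(r,t)=0,\qquad \cP Z(r,t)\le0.
\end{equation}
Indeed, it suffices to take the first time at which $Z$ vanishes.

Finally, the function $v:=G(u)$ satisfies
\begin{equation}\label{eqv}
v_r=\frac{r\zeta}{f(u)},\qquad v_t-\Delta v=-1-f'(u)|\nabla v|^2\qquad\hbox{in }Q,
\end{equation}
with $\Delta$ the Laplacian of $\R^n$. By Lemma~\ref{calc}(iii), Theorem~\ref{main} reduces to
\begin{equation}\label{goal}
v\sim\tau+\frac{r^2}{4q|\log r^2|}\quad\hbox{as }(x,t)\to(0,T).
\end{equation}

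\section{Proof of upper part of Theorem~\ref{main}}\label{secup}

In this section we bound $v$ from below.

\smallskip
{\bf Step 1.} {\it Lower barrier.}
Fix $t_0\in[T-\delta^2,T)$. For $A>0$, define on $[M,\infty)$
\begin{equation}\label{defF}
F=\tfrac12fg,\qquad g=\frac1{A+\log f}\in(0,1/A].
\end{equation}
Then
$$2F'=f'g(1-g),\qquad 2F''=g\Big[(1-g)f''-g(1-2g)\frac{{f'}^2}{f}\Big],\qquad
F'f-f'F+2F'F=-\tfrac12ff'g^3.$$
By Lemma~\ref{calc}(i) and \eqref{zeta}, we can take $A$ so large that $F',F''\ge0$ and that
$F(u)<\zeta$ for $t=t_0$, $r\le\delta$.

Let $(\nu,\varphi)$ be the first Dirichlet eigenpair of $-\Delta$ in the ball of radius $\delta$ of
$\R^{n+2}$, with $\varphi(0)=1$. The function $\chi=e^{-\nu(t-t_0)}\varphi(r)$ solves the heat
equation there, and $0\le\chi\le1$, $\chi_r\le0$. The difference $Z=\zeta-\chi F(u)$ is positive for
$t=t_0$ and for $r=\delta$. At a contact point we would have $\zeta\le F(u)$ and $\chi>0$, so that
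\eqref{PF} would give
$$0\le-\cP Z=\chi\,\cP(F(u))-2F'\chi_ru_r\le\chi\,(F'f-f'F+2F'F)<0.$$
Therefore $\zeta>\chi F(u)$ for $r\le\delta$ and $t_0\le t<T$.

As $(x,t)\to(0,T)$, we have $\chi\to e^{-\nu(T-t_0)}$. Also $u\to\infty$ by \eqref{rough}, hence
$A+\log f(u)\sim q|\log v|$. Since $t_0$ can be taken arbitrarily close to $T$, we obtain
\begin{equation}\label{lowgrad}
\liminf_{(x,t)\to(0,T)}\ \frac{\zeta}{f(u)}\,|\log v|\ \ge\ \frac1{2q}.
\end{equation}

{\bf Step 2.} {\it Integration.}
Let $\eps\in(0,1/2)$. Near $(0,T)$ we have $v<1$ and, by \eqref{eqv} and \eqref{lowgrad},
$v_r|\log v|\ge(1-\eps)r/(2q)$. Set $D=v(r,t)-v(0,t)$. Since $|\log s|$ decreases on $(0,1)$,
$$(1-\eps)\frac{r^2}{4q}\le\int_{v(0,t)}^{v(r,t)}|\log s|\,ds\le\int_0^D|\log s|\,ds.$$
On the other hand, for $D_0=(1-2\eps)r^2/(4q|\log r^2|)$ we have
$\int_0^{D_0}|\log s|\,ds\sim(1-2\eps)r^2/(4q)$ as $r\to0$. Hence $D\ge D_0$ near $(0,T)$.
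Finally $v(0,t)\sim\tau$ by \eqref{conv}, and the lower bound in \eqref{goal} follows. \qed

\section{Proof of lower part of Theorem~\ref{main} assuming Theorem~\ref{grad}}\label{seclow}

We now bound $v$ from above. Fix $\eps\in(0,1)$.

\smallskip
{\bf Step 1.} {\it Estimate at a fixed time.}
We claim that, for $t$ close to $T$,
\begin{equation}\label{fixed}
v-\tau\le\frac{(1+\eps)r^2}{4q\ell}+\frac{C_1\tau}{\ell^2}|y|^{12},\qquad r\le\delta.
\end{equation}
If $|y|\ge\ell^{1/5}$, this follows from \eqref{rough}, since
$v\le C\tau|y|^2\le C\tau\ell^{-2}|y|^{12}$.

In the region $|y|\le\ell^{1/5}$, the last term of \eqref{gradest} is at most $\ell^{-6/5}f(\psi)$.
As $f(u)\le f(m)\sim f(\psi)$, we first get $\zeta\le Cf(\psi)/\ell$. By integration and
\eqref{psi},
$$0\le m-u\le Cr^2f(\psi)/\ell\le C\ell^{-3/5}\psi.$$
Thus $f(u)\sim f(\psi)$ uniformly in this region. Applying \eqref{gradest} with $\eps/2$, we now
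obtain $v_r\le(1+\eps)r/(2q\ell)$ there. Since $v(0,t)\le\tau$, this proves \eqref{fixed}.

\smallskip
{\bf Step 2.} {\it Comparison with a heat polynomial.}
By \eqref{eqv}, $W=v-\tau$ satisfies $W_t-\Delta W\le0$ in $Q$. The polynomial
$$H(z,\theta)=\sum_{k=0}^6\frac{\theta^k}{k!}\,\Delta^k|z|^{12}$$
solves the heat equation, and $H(z,\theta)\ge H(z,0)=|z|^{12}$ for $\theta\ge0$.
For small $\sigma>0$, put $t_0=T-\sigma$ and
$$\overline W(x,t)=\frac{1+\eps}{4q|\log\sigma|}\big(|x|^2+2n(t-t_0)\big)
+\frac{C_1\sigma}{|\log\sigma|^2}\,H\Big(\frac x{\sqrt\sigma},\frac{t-t_0}\sigma\Big).$$
This function also solves the heat equation. At $t=t_0$ we have $W\le\overline W$ by \eqref{fixed}.
For $|x|=\delta$ and $\sigma$ small, we have
$W\le G(M)\le C_1\delta^{12}\sigma^{-5}|\log\sigma|^{-2}\le\overline W$.
Hence $W\le\overline W$ in $\overline B_\delta\times[T-\sigma,T)$, for all small $\sigma$.

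\smallskip
{\bf Step 3.} {\it Conclusion.}
Let $(x,t)\to(0,T)$. If $\tau\le\eps r^2$, we choose $\sigma=\eps r^2$. Then $0\le t-t_0\le\sigma$
and $|x|/\sqrt\sigma=\eps^{-1/2}$, so that
$$v-\tau\le\frac{(1+\eps)(1+2n\eps)\,r^2}{4q|\log(\eps r^2)|}+\frac{C(\eps)\,r^2}{|\log(\eps r^2)|^2}
=\big[(1+\eps)(1+2n\eps)+o(1)\big]\frac{r^2}{4q|\log r^2|}.$$
If $\tau>\eps r^2$, then $|y|\le\eps^{-1/2}$ and $v\sim\tau$ by \eqref{conv}.
Since $\eps$ is arbitrary, we have the upper bound in \eqref{goal}. Together with
Section~\ref{secup}, this gives Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{grad} and Corollary~\ref{rate}}\label{secgrad}

\begin{proof}[Proof of Theorem~\ref{grad}]
We use only the results of Section~\ref{secprel}. Set $c_n=8(n+4)^2$. Fix $\mu\in(1,2q)$ with
$\mu>2q/(1+\eps)$, and then $\eta\in(0,1)$ with $c_n\eta<2q-\mu$.
For $0<b_0\le1/(8\mu)$ and $t_0\in[T-\delta^2,T)$, define
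$$\Phi=b\,f(u)+\eta\,b^2|y|^4f(\psi),\qquad
b(t)=\Big(\frac1{b_0}+\mu\log\frac{T-t_0}{\tau}\Big)^{-1},\qquad t_0\le t<T.$$
We have $0<b\le b_0$, $\tau b'=-\mu b^2$, and $b\sim1/(\mu\ell)$ as $t\to T$.
It is therefore enough to find $b_0$ and $t_0$ such that
\begin{equation}\label{barrier}
\zeta<\Phi\qquad\hbox{for } r\le\delta,\ \ t_0\le t<T.
\end{equation}
In this proof the constants $C$ are independent of $b_0$ and $t_0$.
Recall that $M<u\le m\sim\psi$ in $Q$, and that $f,f'$ increase on $[M,\infty)$.
By \eqref{psi}, we may take $t_0$ so close to $T$ that
\begin{equation}\label{apriori}
f(u)\le2f(\psi),\qquad 0<\tau f'(u)\le\tau f'(\psi)+\tfrac14\le C
\qquad\hbox{for } r\le\delta,\ t\ge t_0.
\end{equation}

{\bf Step 1.} {\it Parabolic inequality.}
Let $\Theta=b^2|y|^4f(\psi)=b^2\tau^{-2}r^4f(\psi)$. Using $\psi'=f(\psi)$ and
$\Delta_{\R^{n+2}}r^4=4(n+4)r^2$, we compute
$$\begin{aligned}
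\frac{\tau\,\cP\Theta}{b^2f(\psi)}
&=\big(2-2\mu b+\tau f'(\psi)-\tau f'(u)\big)|y|^4-4(n+4)|y|^2\\
&\ge\tfrac32|y|^4-4(n+4)|y|^2\ \ge\ |y|^4-c_n.
\end{aligned}$$
Formula \eqref{PF} with $F=f$ gives
$$\tau\,\cP\big(bf(u)\big)=-\mu b^2f(u)+2b\tau f'(u)\zeta-b\tau f''(u)u_r^2.$$
Moreover $\tau f''(u)\le C\tau f'(u)/u\le C/u$, by Lemma~\ref{calc}(i) and \eqref{apriori}.
Consequently,
\begin{equation}\label{PPhi}
\frac{\tau\,\cP\Phi}{b^2f(\psi)}\ \ge\
\Big(2\tau f'(u)\frac{\zeta}{bf(u)}-\mu\Big)\frac{f(u)}{f(\psi)}
-\frac Cb\,\frac{u_r^2}{uf(\psi)}+\eta|y|^4-c_n\eta.
\end{equation}

{\bf Step 2.} {\it There is no contact point if $b_0$ and $T-t_0$ are small.}
Suppose that $Z=\Phi-\zeta$ satisfies \eqref{contact} at $(r,t)$. At this point $\cP\Phi\le0$ and
$\zeta=\Phi\ge bf(u)$, so \eqref{PPhi} implies
\begin{equation}\label{key}
\big(2\tau f'(u)-\mu\big)\frac{f(u)}{f(\psi)}+\eta|y|^4\ \le\
c_n\eta+\frac Cb\,\frac{u_r^2}{uf(\psi)}.
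\end{equation}
We use this inequality twice. First, together with \eqref{deriv} and \eqref{apriori}, it gives
$\eta|y|^4\le2\mu+c_n\eta+C/b$, that is,
$$b|y|^4\le C.$$
Since $Z(\cdot,t)\ge0$, it follows that $\zeta\le\Phi\le Cbf(\psi)$ on the whole segment
$[0,r]\times\{t\}$. Also $r^2f(\psi)\le C|y|^2\psi\le Cb^{-1/2}\psi$ by \eqref{psi}.
Hence, at the contact point,
$$0\le m-u\le Cb\,r^2f(\psi)\le Cb^{1/2}\psi,\qquad
\frac1b\,\frac{u_r^2}{uf(\psi)}\le\frac{Cb\,r^2f(\psi)}{u}\le Cb^{1/2}\,\frac\psi u.$$

Now suppose that contact points exist along a sequence of parameters $(b_0,t_0)\to(0,T)$.
At these points the first estimate gives $u/\psi\to1$, hence $f(u)/f(\psi)\to1$ and
$\tau f'(u)\to q$. The second estimate shows that the last term of \eqref{key} tends to $0$.
Dropping $\eta|y|^4$ in \eqref{key} and passing to the limit, we get $2q-\mu\le c_n\eta$,
contrary to the choice of $\eta$. We may therefore fix $b_0$ such that there is no contact point
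whenever $t_0$ is close enough to $T$.

\smallskip
{\bf Step 3.} {\it Parabolic boundary.}
By \eqref{zeta}, we have $\zeta<\Phi$ wherever $\eta b^2|y|^4\ge C_0$.
The function $b/\tau$ is increasing, because $\mu b<1$. So, for $r=\delta$ and $t_0$ close to $T$,
$$\eta b^2|y|^4\ge\eta\delta^4b_0^2(T-t_0)^{-2}\ge C_0.$$
At $t=t_0$, it remains to consider the set $\{\eta b_0^2|y|^4\le C_0\}$, which is a fixed ball in
the variable $y$. On this ball, \eqref{conv} and \eqref{psi} give $\zeta/f(\psi)\to0$ and
$f(u)/f(\psi)\to1$ as $t_0\to T$. Hence $\zeta<b_0f(u)\le\Phi$ there, for $t_0$ close to $T$.

Thus $Z>0$ for $t=t_0$ and for $r=\delta$. In view of Step~2, this proves \eqref{barrier}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate}]
By \eqref{gradest}, \eqref{conv} and \eqref{lowgrad}, we have $\zeta/f(u)\sim1/(2q\ell)$,
uniformly for bounded $y$. Then \eqref{eqv} gives $v_t(0,t)=-1+(n+o(1))/(2q\ell)$ and
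$v_r\sim r/(2q\ell)$. Integrating over $(t,T)$ and then in $r$, we obtain
$$v-\tau=\tau\,\frac{|y|^2-2n+o(1)}{4q\ell}.$$
By the mean value theorem, $\psi-u=(1+o(1))f(\psi)(v-\tau)$. Also $\nabla w=-y\tau\zeta/\psi$.
Using \eqref{psi} and $\beta/q=1/p$, we find that $\ell(1-w)\to(|y|^2-2n)/(4p)$ in $C^1_{loc}$.

For $|y|\le\delta/\sqrt\tau$, estimate \eqref{gradest} yields $\ell|\nabla w|\le C(1+|y|^5)$, hence
$\ell|1-w|\le C(1+|y|^6)$. By \eqref{profile} and monotonicity, $u$ is bounded for $|x|\ge\delta/2$.
Parabolic estimates then bound $\nabla u$ for $|x|\ge\delta$ and $t$ close to $T$.
So $w$ and $\nabla w$ are bounded for $|y|\ge\delta/\sqrt\tau$, where $\ell\le C|y|$, and the same
polynomial bounds hold there. Dominated convergence completes the proof.
\end{proof}

\section{Appendix: Known facts and auxiliary results}

The two Liouville theorems used in Proposition~\ref{ode} are due to Pol\'a\v cik and Quittner
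\cite{PQ} (part (i)) and to Giga and Kohn \cite{GK} (part (ii)). They are stated there without the
factor $\beta$ in \eqref{power}, which is removed by multiplying $U$ by $\beta^\beta$.

\begin{thm}\label{liouville}
Let $1<p<p_S$, and let $U\ge0$ be a classical solution of \eqref{power} on $\R^n\times I$.

\smallskip
(i) If $I=\R$ and $U$ is bounded and radially symmetric, then $U\equiv0$.

\smallskip
(ii) If $I=(-\infty,0)$, $|\theta|^\beta U$ is bounded and
$\inf_{\theta<0}|\theta|^\beta U(0,\theta)>0$, then $U\equiv|\theta|^{-\beta}$.
\end{thm}

For the reader's orientation we recall the mechanism of (ii) in \cite{GK}. In similarity variables,
$|\theta|^\beta U$ is a bounded entire orbit of a gradient system. Its limit points at both ends are
bounded steady states, hence equal to $0$ or $1$ by a Pohozaev identity. The lower bound excludes
$0$, so the energy is constant and the orbit is stationary.

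\begin{proof}[Proof of Lemma~\ref{calc}]
Assumption \eqref{H1} gives $sf'/f\to p$ and $sf''/f'\to p-1$, and (i) follows.
It also follows that $f(s)\ge s^{(p+1)/2}$ for large $s$, so $G$ is finite and $s/f(s)\to0$.

We have $(s/f)'/G'=sf'/f-1\to p-1$. L'H\^opital's rule gives $fG\sim\beta s$, and therefore
$f'G\to q$. The same rule gives the last assertion of (ii), since $(\log f)'/(-\log G)'=f'G$.

Each function in (iii) thus satisfies $sg'(s)/g(s)\to a$ with the stated value of $a$.
Integrating $g'/g$ between $s$ and $ks$ proves (iii).

By (ii) and (iii), $f_\lambda(s)\to\beta s^p$ for every $s>0$. For $0\le s\le K$ and $\lambda$ large,
we have $|f_\lambda'(s)|\le G(\lambda)\big(C+f'(K\lambda)\big)\le C(K)$. These two facts imply (iv).
\end{proof}

\end{document}
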